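\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\OO}{\mathbb{O}}
\newcommand{\algA}{\mathcal{A}}
\newcommand{\algE}{\mathcal{E}}
\newcommand{\algF}{\mathcal{F}}
\newcommand{\algL}{\mathcal{L}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lemma}[theo]{\bf Lemma}
\newtheorem{coro}[theo]{\bf Corollary}
\newtheorem{pro}[theo]{\bf Proposition}
\newenvironment{dem}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}

\title{On alternative envelopes of Malcev algebras}
\author{Claude}
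\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle\vspace{-1.5cm}

\begin{abstract}
We prove Ado's theorem for special Malcev algebras: if a finite-dimensional Malcev algebra embeds in the commutator algebra of an alternative algebra, then the latter can be chosen finite-dimensional. This solves a problem of Bremner and Tvalavadze and makes speciality decidable. We also prove that no finite set of axioms describes the special Malcev algebras. In fact, for every $n$ there is a finite-dimensional nilpotent Malcev algebra which is not special, although all its $n$-generated subalgebras are. Both results hold over every field of characteristic different from $2$ and $3$.
\end{abstract}

{\small\sl Keywords: Alternative algebras, Malcev algebras, speciality problem, Ado's theorem, quasi-identities, octonions}

\section{Introduction.}

Two classical theorems tie Lie algebras to associative algebras. The Poincar\'e--Birkhoff--Witt theorem embeds every Lie algebra in the commutator algebra $A^-$ of an associative algebra $A$. The theorem of Ado and Iwasawa allows one to choose $A$ finite-dimensional when the Lie algebra is so. If $A$ is only alternative, then $A^-$ is a Malcev algebra. A Malcev algebra which embeds in such an $A^-$ is called {\em special}, and $A$ is called its {\em alternative envelope}. The problem of recognizing the special algebras goes back to Malcev's paper \cite{Mal} of 1955.

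\medskip

Coordinatization theorems show how close the two classes are in the presence of a simple subalgebra. L\'opez Sol\'{\i}s and Shestakov \cite{LS} described the alternative algebras that contain $M_2(F)$ with the same unit, and L\'opez Sol\'{\i}s \cite{L} found a parallel description for a class of Malcev algebras containing $sl_2(F)$. Speciality is known for semiprime Malcev algebras \cite{Fil}, for the variety generated by the traceless octonions \cite{Sv2}, for the free algebra of rank three in characteristic $0$ \cite{Kor}, and for superalgebras with one odd generator \cite{SZ}. P\'erez-Izquierdo and Shestakov \cite{PS} extended both classical theorems to all Malcev algebras, but their envelopes are in general not alternative. In the opposite direction, Shestakov has announced, as joint work with Buchnev, Filippov and Sverchkov, that non-special Malcev algebras exist \cite{Sh2}. We have not seen a proof of that announcement, and we do not use it.

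\medskip

A non-special algebra leaves open two questions, one for each classical theorem. Does Ado's theorem hold for the algebras that are special? Can the Poincar\'e--Birkhoff--Witt theorem be repaired by finitely many additional axioms? The first question was posed by Bremner and Tvalavadze \cite[Section 8]{BT}. Our Main Theorem \ref{th_main} answers both.

\begin{itemize}
\item[(a)] {\em The universal alternative envelope of a finite-dimensional Malcev algebra is residually finite-dimensional. Hence every finite-dimensional special Malcev algebra has a finite-dimensional alternative envelope.}
\item[(b)] {\em For every $n$ there is a finite-dimensional nilpotent Malcev algebra which is not special, while all its $n$-generated subalgebras are special.}
\end{itemize}

Statement (b) is a Malcev counterpart of Sverchkov's theorem on special Jordan algebras \cite{Sv1}.

\smallskip

Both proofs rest on the classical fact that $[x,y]$ anticommutes with the associator $(x,y,z)$. The identity expressing this is also a basic tool in \cite{LS}, where $[x,y]$ is an invertible quaternion. Without any invertible commutator, it still forces the associator ideal of the envelope to be a free module of finite rank over a polynomial algebra (Theorem \ref{th_pbw}), and this leads to (a). For (b) we use it to produce a special algebra with a non-special quotient, following the method that Cohn \cite{Co} introduced for Jordan algebras. We then hide the obstruction in a trivector of large rank.

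\smallskip

Section 2 collects definitions and known results. Section 3 describes the associator ideal of the universal envelope, and Section 4 constructs finite-dimensional envelopes. Section 5 introduces two test algebras, which are used in Section 6 to obtain a non-special quotient. The Main Theorem is proved in Section 7. Sections 8--9 contain consequences and open questions.

\smallskip

The ground field $F$ always has characteristic different from $2$ and $3$. In the excluded characteristics $A^-$ is a Lie algebra for every alternative $A$.

\section{Definitions and known results}

We write $(a,b,c)=(ab)c-a(bc)$, $[a,b]=ab-ba$ and $a\circ b=ab+ba$. The product of a Malcev algebra is also written $[a,b]$. It is anticommutative and satisfies
\begin{equation}\label{sagle}
[[x,z],[y,t]]=[[[x,y],z],t]+[[[y,z],t],x]+[[[z,t],x],y]+[[[t,x],y],z].
\end{equation}
We use the Jacobian and Filippov's function
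\begin{align*}
J(a,b,c)&=[[a,b],c]+[[b,c],a]+[[c,a],b],\\
\{a,b,c\}&=[[a,b],c]-[[a,c],b]+2[a,[b,c]].
\end{align*}
In a Malcev algebra $M$ the span $J(M)$ of the Jacobians is an ideal \cite{Sa}. We put $M^2=[M,M]$.

In an alternative algebra the associator is alternating, and expanding the products gives
\begin{gather}
J(a,b,c)=6(a,b,c),\qquad \{a,b,c\}=3\big((a\circ b)\circ c-(a\circ c)\circ b\big),\label{braces}\\
L_{ab}=L_aL_b+[L_a,R_b],\qquad R_{ab}=R_bR_a-[L_a,R_b].\label{mult}
\end{gather}
Here $L_a$ and $R_a$ are the left and right multiplications, written on the left. The identity $[x,y](x,y,z)=-(x,y,z)[x,y]$ (see \cite{ZSSS, LS}) and its linearization read
\begin{gather}
[x,y]\circ J(x,y,z)=0,\label{key}\\
[x,y]\circ J(a,b,z)+[a,b]\circ J(x,y,z)+[a,y]\circ J(x,b,z)+[x,b]\circ J(a,y,z)=0.\label{keylin}
\end{gather}

A module is {\em residually finite-dimensional} if its submodules of finite codimension have zero intersection. For an algebra we use ideals in place of submodules. We need three known results.

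\begin{itemize}
\item[(K1)] An alternative algebra generated by a set $X$ with $(X,X,X)=0$ is associative \cite{BK}.
\item[(K2)] Let $\Lambda$ be a finitely generated noetherian associative PI-algebra. Its simple modules are finite-dimensional \cite[13.10.3]{MR}, and a finitely generated essential extension of a simple module has finite length \cite{Jat}. Hence all finitely generated $\Lambda$-modules are residually finite-dimensional.
\item[(K3)] Let $\fg$ be a finite-dimensional Lie algebra of characteristic $0$. Then $U(\fg)$ is residually finite-dimensional \cite{HC}. If $E$ is a finite-dimensional $\fg$-module, then every class in $H^2(\fg,E)$ vanishes in $H^2(\fg,E')$ for some finite-dimensional module $E'\supseteq E$ \cite{Iw, Ho}.
\end{itemize}

\subsection{The universal envelope}

The {\em universal alternative envelope} $\algA(M)$ of a Malcev algebra $M$ is the unital alternative algebra generated by the space $M$ subject to the relations $xy-yx=[x,y]$. Thus $M$ is special if and only if the map $M\to\algA(M)$ is injective. We denote an element of $M$ and its image by the same letter.

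Following \cite{PS}, let $\algL$ be the Lie algebra generated by symbols $l_x,r_x$, linear in $x\in M$, with the relations
$$
[l_x,r_y]=[r_x,l_y],\quad [l_x,l_y]=l_{[x,y]}-2[l_x,r_y],\quad [r_x,r_y]=-r_{[x,y]}-2[l_x,r_y].
$$
Put
$$
t_x=l_x+r_x,\qquad k_x=l_x-r_x,\qquad d_{x,y}=[l_x,l_y]+[l_x,r_y]+[r_x,r_y]=k_{[x,y]}-3[l_x,r_y].
$$
Let $\fd$ be the span of the $d_{x,y}$, and let $\fk=k_M+\fd$. The following facts are standard \cite{PS}.

\begin{lemma}\label{l_L}
\begin{itemize}
\item[(i)] $[k_x,t_y]=t_{[x,y]}$, \ $[k_x,k_y]=2d_{x,y}-k_{[x,y]}$, \ $3[t_x,t_y]=k_{[x,y]}+2d_{x,y}$.
\item[(ii)] The maps $\sigma:l_x\mapsto -r_x,\ r_x\mapsto -l_x$ and $\theta:l_x\mapsto r_x,\ r_x\mapsto -t_x$ extend to automorphisms of $\algL$ that fix $\fd$ pointwise.
\item[(iii)] $[d_{x,y},l_z]=l_{z'}$ and $[d_{x,y},r_z]=r_{z'}$, where $2z'=[[x,y],z]+[x,[y,z]]-[y,[x,z]]$.
\item[(iv)] $\algL=\fk+t_M$, and $\fk$ is the subalgebra generated by $k_M$. The space $\algL_0=\fk+t_{M^2}$ is an ideal containing $[\algL,\algL]$.
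\end{itemize}
\end{lemma}
\begin{dem}
Parts (i) and (ii) are checked by substitution in the defining relations. By (i) we have $[d_{x,y},t_z]=t_{z'}$. Applying $\theta$ and $\theta^2$ gives (iii). Now $l_M+r_M+\fd$ is stable under brackets with the generators, so it equals $\algL$. The rest of (iv) follows from (i) and (iii).
\end{dem}

By \eqref{mult}, the assignment $l_x\mapsto L_x$, $r_x\mapsto R_x$ makes $\algA(M)$ an $\algL$-module. By \eqref{mult} again, these operators generate all multiplications of $\algA(M)$. Therefore
$$
\algA(M)=U(\algL)\cdot 1,\qquad \fk\cdot 1=0,
$$
and {\em the $\algL$-submodules of $\algA(M)$ are exactly its ideals}.

Let $P$ be the symmetric algebra of $M/M^2$. By (K1) it is the quotient of $\algA(M)$ by the ideal generated by $M^2$. We denote the quotient map by $a\mapsto\bar a$. The universal property gives a homomorphism
\begin{equation}\label{delta}
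\Delta:\algA(M)\to\algA(M)\otimes P,\qquad \Delta(x)=x\otimes 1+1\otimes\bar x\quad(x\in M).
\end{equation}

\section{The associator ideal of the envelope}

In this section and the next, $M$ is finite-dimensional and $\algA=\algA(M)$. Then $\algL$ is finite-dimensional by Lemma \ref{l_L}, and $\algA$ is a noetherian $\algL$-module.

Let $J$ be the image of $J(M)$ in $\algA$. Let $D=U(\algL)J$ be the ideal that it generates, and let $D_0=U(\algL_0)J$. By (K1), $D$ is the associator ideal of $\algA$, and
$$
\algA/D\cong U(\fg),\qquad\text{where }\fg=M/J(M)\text{ is a Lie algebra.}
$$
For $c=[x,y]$, identities \eqref{key} and \eqref{keylin} give the following equalities in $D$:
\begin{equation}\label{steps}
\begin{aligned}
t_cJ(x,y,z)&=0,\\
t_cJ(a,y,z)&=-t_{[a,y]}J(x,y,z),\qquad t_cJ(x,b,z)=-t_{[x,b]}J(x,y,z),\\
t_cJ(a,b,z)&=-t_{[a,b]}J(x,y,z)-t_{[a,y]}J(x,b,z)-t_{[x,b]}J(a,y,z).
\end{aligned}
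\end{equation}

\begin{theo}\label{th_pbw}
The space $D_0$ is finite-dimensional. If $v_1,\dots,v_s$ is a basis of a complement of $M^2$ in $M$, then
$$
D=\bigoplus_{n_1,\dots,n_s\geq 0} t_{v_1}^{n_1}\cdots t_{v_s}^{n_s}D_0,
$$
and each summand is a copy of $D_0$.
\end{theo}
\begin{dem}
We have $\fk J\subseteq J$. Hence $D_0$ is spanned by the spaces $t_{c_1}\cdots t_{c_i}J$ with $c_1,\dots,c_i\in M^2$. Filter $D_0$ by the number $i$ of factors. By Lemma \ref{l_L}, $\fk$ preserves the filtration and contains $[t_{M},t_{M}]$. So the operators $t_c$, $c\in M^2$, commute on ${\rm gr}\,D_0$.

In ${\rm gr}\,D_0$, with $c=[x,y]$, the three lines of \eqref{steps} give successively
$$
t_cJ(x,y,z)=0,\qquad t_c^2J(a,y,z)=t_c^2J(x,b,z)=0,\qquad t_c^3J(a,b,z)=0.
$$
Thus $t_c^3=0$ on ${\rm gr}\,D_0$. Since $M^2$ has a finite basis consisting of commutators, $\dim D_0<\infty$.

The indicated spaces span $D$ by the Poincar\'e--Birkhoff--Witt theorem for $\algL$. To see that the sum is direct, apply \eqref{delta}. We have $\Delta u=(u\otimes 1)\Delta$ for $u=k_x$ and for $u=t_c$ with $c\in M^2$, hence for all $u\in\algL_0$. So $\Delta(d)=d\otimes 1$ for $d\in D_0$. On the other hand, $\Delta t_v=(t_v\otimes 1+2\otimes\bar v)\Delta$. Therefore
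$$
\Delta(t_{v_1}^{n_1}\cdots t_{v_s}^{n_s}d)=2^{n_1+\dots+n_s}\,d\otimes\bar v_1^{n_1}\cdots\bar v_s^{n_s}+(\text{terms of lower degree in }P).
$$
This proves the remaining assertions.
\end{dem}

In particular, the ideal $\algL_0$ acts locally finitely on $D$.

\section{Finite-dimensional envelopes}

In the three lemmas below $F$ has characteristic $0$. Let $\fr$ be the solvable radical of $\algL$, and put $\fn=[\algL,\fr]$. Recall that $\fn$ is a nilpotent ideal whose elements are ad-nilpotent in $\algL$, and that $\algL/\fn$ is reductive.

\begin{lemma}\label{l_nil}
$\fn^jD=0$ for some $j$, the power being taken in $U(\algL)$.
\end{lemma}
\begin{dem}
We first determine $\fr$. Let $Y=\{y\in M\mid t_y\in\fr\}$. This is an ideal of $M$ by Lemma \ref{l_L}(i). The radical is invariant under $\sigma$ and $\theta$, so $l_Y+r_Y\subseteq\fr$. By Lemma \ref{l_L}, the ideal generated by $l_Y+r_Y$ is
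$$
\fr_1=l_Y+r_Y+\spn\{d_{x,y}\mid x\in M,\ y\in Y\}.
$$
Let $u=l_a+r_b+d\in\fr$, with $d\in\fd$. Then $3d=(1+\theta+\theta^2)u\in\fr$, so $u'=l_a+r_b\in\fr$. Hence $\fr$ contains
$$
(1-\sigma)u'=t_{a+b}\qquad\text{and}\qquad(1-\sigma)\theta u'=t_{a-2b},
$$
which gives $a,b\in Y$. Thus $\fr=\fr_1+(\fr\cap\fd)$.

For $d\in\fr\cap\fd$ and $z\in M$, Lemma \ref{l_L}(iii) shows that $[d,l_z]\in l_Y$ and $[d,r_z]\in r_Y$. So the radical $\fr/\fr_1$ of $\algL/\fr_1$ is central, and $\algL/\fr_1$ is reductive. As $\fd\subseteq[\algL,\algL]$, this central radical lies in the derived algebra, so it is zero. Therefore $\fr=\fr_1$.

It now follows from Lemma \ref{l_L} that $\fn$ is spanned by $\fn\cap\fk$ and the elements $t_{[x,y]}=[k_x,t_y]$ with $x\in M$, $y\in Y$. We claim that all these elements act locally nilpotently on $D$.

An element of $\fn\cap\fk$ is ad-nilpotent and kills $1$. So it is locally nilpotent on $\algA=U(\algL)\cdot 1$.

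Now let $c=[x,y]$ with $y\in Y$, and let $D'$ consist of the elements of $D$ killed by a power of $t_c$. This is a submodule, because $t_c$ is ad-nilpotent. Moreover, $t_c$ is injective on $D/D'$. Reading the three lines of \eqref{steps} in $D/D'$, one after another, we get $J\subseteq D'$. Hence $D'=D$, and the claim is proved.

Thus the solvable algebra $\fn\subseteq\algL_0$ is spanned by elements that act nilpotently on the finite-dimensional space $D_0$. By Lie's theorem, $\fn^jD_0=0$ for some $j$. Since $\fn$ is an ideal, $\fn^jD=U(\algL)\fn^jD_0=0$.
\end{dem}

\begin{lemma}\label{l_D}
The $\algL$-module $D$ is residually finite-dimensional.
\end{lemma}
\begin{dem}
Write $\algL/\fn=\mathfrak s\oplus\mathfrak z$, with $\mathfrak s$ semisimple and $\mathfrak z$ central. The layers $\fn^iD/\fn^{i+1}D$ are finitely generated modules over $U(\mathfrak s)\otimes U(\mathfrak z)$. The algebra $\mathfrak s$ is the image of $[\algL,\algL]\subseteq\algL_0$, so it acts locally finitely on them. Consequently, an ideal of finite codimension in $U(\mathfrak s)$ annihilates all the layers.

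Let $\Lambda$ be the image of $U(\algL)$ in ${\rm End}\,D$. By Lemma \ref{l_nil}, the common annihilator of the layers is a nilpotent ideal of $\Lambda$. The quotient by it is a finite module over the central image of $U(\mathfrak z)$. So $\Lambda$ is a PI-algebra, and (K2) applies.
\end{dem}

\begin{lemma}\label{l_ext}
Let $U=U(\fg)$, and let $0\to Z\to B\to I\to 0$ be an exact sequence of associative $U$-bimodules. Suppose that $\dim Z<\infty$ and that $I$ is an ideal of finite codimension in $U$. Then $B$ has a subbimodule of finite codimension that meets $Z$ in zero.
\end{lemma}
\begin{dem}
Let $\varepsilon\in\Ext^1(I,Z)$ be the class of the sequence. It suffices to embed $Z$ in a finite-dimensional bimodule $Z''$ in which $\varepsilon$ vanishes. Indeed, the embedding then extends to a map $B\to Z''$, and we take its kernel.

Put $Q=U/I$, and regard bimodules as modules over $\hat\fg=\fg\oplus\fg^{\rm op}$. There is an exact sequence, natural in $Z$,
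$$
\Ext^1(U,Z)\to\Ext^1(I,Z)\to\Ext^2(Q,Z)=H^2(\hat\fg,\Hom_F(Q,Z)).
$$
By (K3), the image of $\varepsilon$ in the last group vanishes in some finite-dimensional module $E'\supseteq\Hom_F(Q,Z)$. Let $Z'$ be the pushout of
$$
Z\longleftarrow Q\otimes\Hom_F(Q,Z)\hookrightarrow Q\otimes E'.
$$
Then $Z\subseteq Z'$, and the map $\Hom_F(Q,Z)\to\Hom_F(Q,Z')$ factors through $E'$. So the image of $\varepsilon$ in $\Ext^1(I,Z')$ comes from $\Ext^1(U,Z')$, that is, from a derivation $\delta:U\to Z'$.

The elements of $\ker\delta$ that annihilate $Z'$ on both sides form an ideal of finite codimension in $U$. Let $C$ be the quotient by this ideal. Embed $Z'$ in a finite-dimensional injective $C$-bimodule $Z''$. There $\delta$ becomes inner, so $\varepsilon$ vanishes.
\end{dem}

\begin{pro}\label{pr_ado}
Over any field of characteristic $\neq 2,3$, the algebra $\algA(M)$ is residually finite-dimensional.
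\end{pro}
\begin{dem}
In positive characteristic $U(\algL)$ is a finite module over its center, and we apply (K2) to the cyclic module $\algA$.

Let the characteristic be $0$, and let $0\neq a\in\algA$. If $a\notin D$, then $a$ survives in a finite-dimensional quotient of $\algA/D=U(\fg)$, by (K3). Suppose that $a\in D$. By Lemma \ref{l_D} there is an ideal $D_1\subseteq D$ of $\algA$ such that $a\notin D_1$ and $\tilde D=D/D_1$ is finite-dimensional. Put $\tilde\algA=\algA/D_1$.

Let $\mathfrak w$ be the ideal of $\algL$ generated by all $[l_x,r_y]$. It acts trivially on the associative algebra $\algA/D$, so $\mathfrak w\tilde\algA\subseteq\tilde D$. Hence
$$
B=\{b\in\tilde\algA\mid\mathfrak wb=0\}
$$
is a submodule of codimension at most $\dim\mathfrak w\cdot\dim\tilde D$. The defining relations of $\algL$ show that $\algL/\mathfrak w=\fg\oplus\fg^{\rm op}$. Thus $B$ is an associative $U(\fg)$-bimodule. Its image in $U(\fg)$ is an ideal of finite codimension, and the kernel is $Z=B\cap\tilde D$.

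Lemma \ref{l_ext} gives a submodule $B'\subseteq B$ of finite codimension with $B'\cap\tilde D=0$. Then $B'$ is an ideal of $\tilde\algA$, the algebra $\tilde\algA/B'$ is finite-dimensional, and $a$ survives in it.
\end{dem}

\section{Two test algebras}

We turn to statement (b). In a Malcev algebra let $\rho_x$ be the operator $a\mapsto[a,x]$, written on the right of its argument. Identity \eqref{sagle} says that
\begin{equation}\label{rho}
\rho_{[[x,y],z]}=\rho_x\rho_y\rho_z-\rho_z\rho_x\rho_y-\rho_y\rho_{[x,z]}-\rho_{[y,z]}\rho_x.
\end{equation}
Hence every product of operators $\rho$ that is multilinear in $w_1,\dots,w_4$ is a linear combination of the operators
\begin{gather*}
O_1=\rho_{w_1}\rho_{w_2}\rho_{w_3}\rho_{w_4},\qquad O_2=\rho_{w_1}\rho_{w_2}\rho_{[w_3,w_4]},\qquad O_3=\rho_{w_1}\rho_{[w_2,w_3]}\rho_{w_4},\\
O_4=\rho_{[w_1,w_2]}\rho_{w_3}\rho_{w_4},\qquad O_5=\rho_{[w_1,w_2]}\rho_{[w_3,w_4]},
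\end{gather*}
and of those obtained from them by permuting the $w_i$. Let $\Alt$ denote the signed sum over the $24$ permutations of the $w_i$, and put $T_i=\Alt O_i$.

\begin{lemma}\label{l_T}
$T_5=2T_3$.
\end{lemma}
\begin{dem}
Alternating \eqref{rho} in its three variables, we obtain
$$
\Alt\rho_{w_1}\rho_{[[w_2,w_3],w_4]}=T_2-T_3,\qquad\Alt\rho_{[[w_1,w_2],w_3]}\rho_{w_4}=T_3-T_4.
$$
Symmetrizing \eqref{rho} in $x,y$, we obtain
$$
\rho_x\rho_y\rho_z+\rho_y\rho_x\rho_z-\rho_z\rho_x\rho_y-\rho_z\rho_y\rho_x=\rho_x\rho_{[y,z]}+\rho_{[y,z]}\rho_x+\rho_y\rho_{[x,z]}+\rho_{[x,z]}\rho_y.
$$
Put $x=[w_1,w_2]$, $y=w_3$, $z=w_4$ and apply $\Alt$. The result is
$T_4+2T_3+T_2=2T_5+(T_2-T_3)-(T_3-T_4)$.
\end{dem}

\subsection{A twisted Grassmann algebra}

Let $K=F(\lambda)$, where $3\lambda(1-\lambda)=1$. Put $\lambda_k=\lambda$ for even $k$ and $\lambda_k=1-\lambda$ for odd $k$. Then
$$
\lambda_k+\lambda_{k+1}=1,\qquad\lambda_k\lambda_{k+1}=\lambda_k^2+\lambda_{k+1}^2=\tfrac13.
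$$
Let $V$ be a finite-dimensional $K$-space, and let $G=\bigoplus G_k$ be its Grassmann algebra, with the product written by juxtaposition. Let $f\mapsto f^*$ be the antiautomorphism of $G$ that fixes $G_1$. Choose a linear functional $\int$ on $G$ which vanishes on $G_k$ for $k\neq 7$, and put $\psi(f,f')=\int f(f')^*$. The map $*$ acts as $-1$ on $G_7$, so
$$
\psi(f,f')=-\psi(f',f),\qquad\psi(fv,f')=\psi(f,f'v)\quad(v\in V).
$$
Consider the space $\algE=V\oplus G\oplus K\zeta$. Here $V$ is a separate summand, and the copy of $v\in V$ in $G_1$ will be denoted by $\tilde v$. For $f\in G_k$, $f'\in G$, $v\in V$ define
$$
f\cdot v=\lambda_k\,fv,\qquad v\cdot f=-\lambda_{k+1}\,fv,\qquad f\cdot f'=\lambda_{k+1}\psi(f,f')\zeta,
$$
and put $V\cdot V=\zeta\cdot\algE=\algE\cdot\zeta=0$. This construction is modelled on the superalgebras of \cite{Sh1,SZ}.

\begin{lemma}\label{l_E}
The algebra $\algE$ is alternative, and $[f,v]=fv$, $[f,f']=\psi(f,f')\zeta$.
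\end{lemma}
\begin{dem}
An associator is zero if it involves $\zeta$, or three elements of $V$, or three elements of $G$. Let $f\in G_k$, $f'\in G_l$, $v,w\in V$, and put $a=\lambda_k$, $b=\lambda_{k+1}$. Then
$$
(f,v,w)=(v,w,f)=ab\,fvw,\qquad(v,f,w)=-(a^2+b^2)fvw.
$$
Associators of $f,f',v$ vanish unless $k+l=6$. In that case $\lambda_l=a$, and with $e=\psi(fv,f')\zeta$ we get
$$
(f,f',v)=(v,f,f')=-ab\,e,\qquad(f,v,f')=(a^2+b^2)e.
$$
Now $fvw$ is skew-symmetric in $v,w$, the element $e$ is skew-symmetric in $f,f'$, and $ab=a^2+b^2$. So the associator is alternating. The formulas for commutators follow from $a+b=1$.
\end{dem}

For $g\in V$ and $\varepsilon\in F$ put $g(\varepsilon)=g+\varepsilon\tilde g$. By Lemma \ref{l_E},
\begin{equation}\label{eps}
\begin{aligned}
[g(\varepsilon),g'(\varepsilon')]&=(\varepsilon+\varepsilon')\,gg'\in G_2,\\
J(g(\varepsilon),g'(\varepsilon'),g''(\varepsilon''))&=2(\varepsilon+\varepsilon'+\varepsilon'')\,gg'g''\in G_3.
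\end{aligned}
\end{equation}
If $b\in G_3$, $w_i=g_i(1)$ and $f=bg_1g_2g_3g_4\in G_7$, then the same lemma gives
\begin{equation}\label{Eval}
bO_1=f+\big({\textstyle\int}f\big)\zeta,\qquad bO_2=-2\big({\textstyle\int}f\big)\zeta,\qquad bO_3=bO_4=bO_5=0.
\end{equation}
All these values are skew-symmetric in $w_1,\dots,w_4$.

\subsection{Algebra of octonions}

Let $\OO$ be the octonion algebra over $F$ with the standard basis $1$, $e_\alpha$, where $\alpha$ runs over the nonzero vectors of $\mathbb F_2^3$. Thus $e_\alpha^2=-1$, and $[e_\alpha,e_\beta]=\pm2e_{\alpha+\beta}$ for $\alpha\neq\beta$. Moreover,
$$
J(e_\alpha,e_\beta,e_\gamma)=\begin{cases}\pm12e_{\alpha+\beta+\gamma}&\text{if }\alpha,\beta,\gamma\text{ are independent,}\\0&\text{otherwise.}\end{cases}
$$
We call the $e_\alpha$ the {\em units}. On their span let $\la\,,\ra$ be the form for which they are orthonormal. For $a,b,c$ in this span we have $a\circ b=-2\la a,b\ra$, $\la[a,b],c\ra=\la a,[b,c]\ra$, and
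\begin{equation}\label{oct}
b\rho_c^2=4\la b,c\ra c-4\la c,c\ra b,\qquad\{a,b,c\}=12\la a,c\ra b-12\la a,b\ra c.
\end{equation}
Define an operator $S$ on the span of the units by
$$
bS=\Alt\,\la b,[w_1,w_2]\ra[w_3,w_4].
$$

\begin{lemma}\label{l_oct}
There are no $\kappa_3,\kappa_4,\kappa_5\in F$ such that $\kappa_3T_3+\kappa_4T_4+\kappa_5T_5=12S$ for all quadruples $w_1,\dots,w_4$ of distinct units.
\end{lemma}
\begin{dem}
Define an operator $N$ and a scalar $\Phi$ by
\begin{gather*}
bN=\Alt\,\la b,[[w_1,w_2],w_3]\ra w_4,\\
\Phi=\Alt\,\la[w_1,w_2],[w_3,w_4]\ra=8\la J(w_1,w_2,w_3),w_4\ra.
\end{gather*}
The linearization of the first formula in \eqref{oct} gives $T_5=4(S-\Phi)$. The second formula, applied to $\{[b,[w_1,w_2]],w_3,w_4\}$, gives $T_4+T_5=-12N$. In view of Lemma \ref{l_T}, the supposed equality takes the form
$$
12S=\mu N+\nu(S-\Phi),\qquad\mu,\nu\in F.
$$
Let $\alpha,\beta,\gamma$ be independent. Take first the quadruple $e_\alpha,e_\beta,e_{\alpha+\beta},e_\gamma$, for which $\Phi=0$. The image of $N$ lies in the span of the quadruple, whereas $e_\alpha S=\pm16e_{\alpha+\gamma}$ does not. Hence $\nu=12$. The coefficient of $e_\alpha$ in $e_{\alpha+\gamma}N$ is
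$$
\pm2\la e_{\alpha+\gamma},J(e_\beta,e_{\alpha+\beta},e_\gamma)\ra=\pm24,
$$
so $\mu=0$. It follows that $\Phi=0$ for every quadruple. But $\Phi=\pm96$ for $e_\alpha,e_\beta,e_\gamma,e_{\alpha+\beta+\gamma}$.
\end{dem}

\section{A special algebra with a non-special quotient}

Consider the free alternative algebra on the set
$$
X=\{p,q,u,v,x,y,z,\ z_0,\ x_1,y_1,z_1,\ x_2,y_2,z_2\}.
$$
Let $\algF$ be the subalgebra of its commutator algebra generated by $X$. Let $I$ be the ideal of the Malcev algebra $\algF$ generated by
\begin{align*}
s_0&=J(p,q,z),&s_1&=J(u,v,z)-J(x,y,z_0),\\
s_2&=[u,q]-[x_1,y_1],&s_3&=J(p,v,z)-J(x_1,y_1,z_1),\\
s_4&=[p,v]-[x_2,y_2],&s_5&=J(u,q,z)-J(x_2,y_2,z_2).
\end{align*}
Finally, put
$$
\omega=\{J(u,v,z),[p,q],[x,y]\}\in\algF.
$$
A substitution of elements of an alternative algebra for $X$ will be called {\em admissible} if it annihilates $s_1,\dots,s_5$. It need not annihilate $s_0$.

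\begin{lemma}\label{l_adm}
Under an admissible substitution, $\omega=-3(s_0\circ[u,v])\circ[x,y]$.
\end{lemma}
\begin{dem}
Put $a=J(u,v,z)$. By admissibility and \eqref{key},
$$
[x,y]\circ a=0,\qquad[u,q]\circ J(p,v,z)=0,\qquad[p,v]\circ J(u,q,z)=0.
$$
Then \eqref{keylin} gives $[p,q]\circ a=-[u,v]\circ s_0$. It remains to apply \eqref{braces}.
\end{dem}

\begin{lemma}\label{l_conf}
Let $u,v,x,y$ be distinct units of $\OO$, and let $b$ be any unit. This choice extends to an admissible substitution in $\OO$ with $s_0=\pm12b$.
\end{lemma}
\begin{dem}
We begin with an observation. Let $c\neq 0$ be a multiple of $e_\gamma$, and let $d$ be zero or a multiple of $e_\eta$, where $\eta\neq\gamma$. Then the system
\begin{equation}\label{gadget}
[x',y']=c,\qquad J(x',y',z')=d
\end{equation}
has a solution. Indeed, choose $\xi\notin\spn(\gamma,\eta)$, and take for $x',y',z'$ suitable multiples of $e_\xi$, $e_{\xi+\gamma}$, $e_{\gamma+\eta}$.

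Write $u=e_\alpha$, $v=e_{\alpha'}$, $x=e_\xi$, $y=e_{\xi'}$, $b=e_\beta$, and put $\delta=\alpha+\alpha'$.

{\em Case $\beta\neq\delta$.} Take $z=e_\delta$ and $z_0=0$, so that $s_1=0$. There are four vectors $\gamma\notin\spn(\beta,\delta)$. Choose one for which $\gamma\neq\alpha'$ and $\gamma'=\gamma+\beta+\delta\neq\alpha$. Put $p=e_\gamma$ and $q=e_{\gamma'}$. Then $s_0=\pm12b$.

The commutator $[u,q]$ is a nonzero multiple of $e_{\gamma'+\alpha}$, and $J(p,v,z)$ is zero or a multiple of $e_{\gamma+\alpha}$. Similarly, $[p,v]$ is a nonzero multiple of $e_{\gamma+\alpha'}$, and $J(u,q,z)$ is zero or a multiple of $e_{\gamma'+\alpha'}$. As $\gamma\neq\gamma'$, two applications of \eqref{gadget} provide $x_i,y_i,z_i$ for $i=1,2$.

{\em Case $\beta=\delta$.} Two planes do not cover $\mathbb F_2^3$, so there is a vector $\gamma$ outside $\spn(\alpha,\alpha')$ and $\spn(\xi,\xi')$. Put $p=e_{\gamma+\alpha}$, $q=u$, $z=e_{\gamma+\delta}$. Then
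$$
s_0=\pm12b,\qquad J(u,v,z)=\pm12e_\gamma,\qquad[u,q]=J(p,v,z)=J(u,q,z)=0.
$$
Take $z_0=\pm e_{\gamma+\xi+\xi'}$ with the appropriate sign, $x_2=p$, $y_2=v$, and $x_1=y_1=z_1=z_2=0$.
\end{dem}

\begin{pro}\label{pr_omega}
$\omega\notin I$.
\end{pro}
\begin{dem}
Grade $\algF$ by the free abelian group with basis $p,q,u,v,x,y,z,x_1,x_2$. Each of these nine generators is its own weight. The other weights are
\begin{gather*}
{\rm wt}\,z_0=u+v+z-x-y,\qquad{\rm wt}\,y_1=u+q-x_1,\qquad{\rm wt}\,y_2=p+v-x_2,\\
{\rm wt}\,z_1=p+v+z-u-q,\qquad{\rm wt}\,z_2=u+q+z-p-v.
\end{gather*}
All the $s_i$ are homogeneous, and ${\rm wt}\,\omega-{\rm wt}\,s_0=u+v+x+y$.

Consider a monomial of weight $u+v+x+y$. Its $z$-coordinate shows that it does not involve $z,z_0,z_1,z_2$. Its $p$- and $q$-coordinates then exclude $p,q,y_1,y_2$, and its $x_1$- and $x_2$-coordinates exclude $x_1,x_2$. So the monomial is multilinear in $u,v,x,y$.

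Suppose that $\omega\in I$. Taking homogeneous components, we get
$$
\omega=s_0O(u,v,x,y)+\omega',
$$
where $\omega'$ lies in the ideal generated by $s_1,\dots,s_5$, and $O(w_1,\dots,w_4)$ is a multilinear operator. Thus $\omega=s_0O$ under every admissible substitution. Fix an expression of $O$ through the $O_i$ and their permutations. Let $\kappa_i$ be the signed sum of the coefficients of the permutations of $O_i$. Then $\Alt O=\sum\kappa_iT_i$.

\smallskip

We first substitute in $\algE$. Let $V$ have the basis $g_p,g_q,g_u,g_v,g_x,g_y,g_z$, and let $\int\neq 0$. Put
\begin{gather*}
u=g_u(1),\quad v=g_v(1),\quad x=g_x(1),\quad y=g_y(1),\quad p=g_p(-1),\quad q=g_q(-1),\\
z=z_1=z_2=g_z(-2),\quad z_0=0,\quad x_1=g_p,\quad y_1=g_v,\quad x_2=g_u,\quad y_2=g_q.
\end{gather*}
By \eqref{eps}, the element $J(u,v,z)$ and the four commutators occurring in $s_2,s_4$ vanish. Both Jacobians in $s_3$ equal $-4g_pg_vg_z$, and both Jacobians in $s_5$ equal $-4g_ug_qg_z$. So the substitution is admissible, and $\omega=0$.

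On the other hand, $s_0=-8g_pg_qg_z$, so $f=s_0g_ug_vg_xg_y$ has $\int f\neq 0$. By \eqref{Eval},
$$
0=s_0O=\kappa_1f+(\kappa_1-2\kappa_2)\big({\textstyle\int}f\big)\zeta.
$$
Hence $\kappa_1=\kappa_2=0$.

\smallskip

We next substitute in $\OO$. There Lemma \ref{l_adm} reads $\omega=12\la s_0,[u,v]\ra[x,y]$. By Lemma \ref{l_conf},
$$
b\,O(w_1,w_2,w_3,w_4)=12\la b,[w_1,w_2]\ra[w_3,w_4]
$$
for every unit $b$ and all distinct units $w_i$. Applying $\Alt$, we obtain $\kappa_3T_3+\kappa_4T_4+\kappa_5T_5=12S$. This contradicts Lemma \ref{l_oct}.
\end{dem}

\begin{coro}\label{c_pi}
There are a finite-dimensional special Malcev algebra $M=M_{(1)}\oplus\dots\oplus M_{(7)}$, graded and generated in degree $1$, and a nonzero homogeneous element $\pi\in M^2$, such that $[\pi,M]=0$ and $M/F\pi$ is not special.
\end{coro}
\begin{dem}
Use the grading of $\algF$ by total degree. The algebra $\algF/\algF_{>7}$ is special, since it embeds in the corresponding truncation of the free alternative algebra.

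The ideal $I$ is homogeneous and $\omega$ has degree $7$. So $\omega\neq 0$ in $\algF/(I+\algF_{>7})$, by Proposition \ref{pr_omega}. By Lemma \ref{l_adm}, every homomorphism of this algebra to the commutator algebra of an alternative algebra kills $\omega$. Hence it is not special.

Pass from the first algebra to the second by factoring out a homogeneous basis of $(I+\algF_{>7})/\algF_{>7}$, one element at a time, in order of decreasing degree. Each element has degree at least $2$ and is central when its turn comes. At some step a special algebra turns into a non-special one.
\end{dem}

\section{The Main Theorem}

\begin{theo}\label{th_main}
Let $F$ be a field of characteristic different from $2$ and $3$.
\begin{itemize}
\item[(a)] For every finite-dimensional Malcev algebra $M$ over $F$, the algebra $\algA(M)$ is residually finite-dimensional. If $M$ is special, then it embeds in $A^-$ for a finite-dimensional alternative algebra $A$.
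\item[(b)] For every $n\geq 1$ there is a finite-dimensional Malcev algebra $M_n$ over $F$ which is not special, while every subalgebra generated by $n$ elements is special. All products of $8$ elements vanish in $M_n$, and $M_n$ is the quotient of a special algebra by a one-dimensional central ideal.
\end{itemize}
\end{theo}
\begin{dem}
The first assertion of (a) is Proposition \ref{pr_ado}. If $M\subseteq\algA(M)$, then some finite intersection of ideals of finite codimension meets $M$ in zero. This gives the second assertion.

To prove (b), take $M$ and $\pi$ from Corollary \ref{c_pi}. The algebra $\algA=\algA(M)$ is graded and contains $M$. Let $C$ be its ideal generated by $M^2$.

\smallskip

{\em Step 1. The element $\pi$ lies in the center of $\algA$.} By Lemma \ref{l_L}(iii), $d_{\pi,x}$ is central in $\algL$. It kills $1$, so it acts as zero on $\algA$. Therefore $3[l_\pi,r_x]=k_{[\pi,x]}-d_{\pi,x}$ also acts as zero. By the defining relations of $\algL$, the operators $L_\pi$ and $R_\pi$ commute with all $L_x$ and $R_x$, hence with all multiplications. Since they agree on $1$, the element $\pi$ is central.

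\smallskip

{\em Step 2. The ideal $\pi C$ contains a nonzero element $m$ of $M$.} We have $\algA(M/F\pi)=\algA/\pi\algA$, and $M/F\pi$ is not special. So there is a homogeneous $m\in M\setminus F\pi$ of the form $m=\pi a$, where $a$ is homogeneous of degree $k\geq 1$.

Both $\pi$ and $m$ lie in $M^2$. Applying \eqref{delta}, we get
$$
m\otimes 1=(\pi\otimes 1)\Delta(a).
$$
The component of the right side that has degree $k$ in $P$ is $\pi\otimes\bar a$. Hence $\bar a=0$, that is, $a\in C$.

\smallskip

{\em Step 3. Construction of $M_n$.} Let $W$ be an $F$-space with the basis $a_i,b_i,c_i$, where $1\leq i\leq 2n$. On $H=W\oplus\Lambda^2W\oplus\Lambda^3W$ define
$$
[w,w']=w\wedge w',\qquad[f,w]=-[w,f]=f\wedge w\qquad(w,w'\in W,\ f\in\Lambda^2W),
$$
all other products being zero. This is a special Malcev algebra. Indeed, take $V=K\otimes W$ and $\int=0$ in Lemma \ref{l_E}. By \eqref{eps}, the map $w\mapsto w(\frac12)$ extends to an embedding of $H$ in $(\algE/G_{>3})^-$. Put
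$$
h=\sum_{i=1}^{2n}J(a_i,b_i,c_i)=3\sum_{i=1}^{2n}a_i\wedge b_i\wedge c_i.
$$
The element $e=(\pi,-h)$ is central in the special algebra $M\times H$. We define
$$
M_n=(M\times H)/Fe.
$$
It contains copies of $M$ and $H$ which commute with each other, and $\pi=h$ in it.

\smallskip

{\em Step 4. The algebra $M_n$ is not special.} Consider a homomorphism of $M_n$ to $A^-$, where $A$ is a unital alternative algebra. Let $x,y\in M$. Apply \eqref{keylin} with $(a,b,z)=(a_i,b_i,c_i)$. Since $M$ and $H$ commute, the last three terms vanish. Thus $[x,y]\circ J(a_i,b_i,c_i)=0$ in $A$. Summing over $i$ gives $[x,y]\circ\pi=0$.

By Step 1, the induced homomorphism $\algA\to A$ kills $\pi M^2$, and hence the ideal $\pi C$. So it kills the element $m$ of Step 2, which is nonzero in $M_n$.

\smallskip

{\em Step 5. Subalgebras with $n$ generators are special.} Let $Q\subseteq M_n$ be generated by $n$ elements, and let $\hat Q$ be its preimage in $M\times H$. The $W$-components of the elements of $\hat Q$ form a subspace $W_0$ of dimension at most $n$. The $\Lambda^3W$-components of the elements of $[\hat Q,\hat Q]$ lie in $W_0\wedge\Lambda^2W$.

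We claim that $h\notin W_0\wedge\Lambda^2W$. The annihilator of $W_0$ in $W^*$ has dimension at least $5n$. Let $\varphi$ be the sum of the rows of its reduced echelon basis. Then $\varphi$ is nonzero on at least $5n$ basis vectors of $W$, and therefore on more than $n$ of the blocks $\spn(a_i,b_i,c_i)$. So the contraction of $h$ with $\varphi$ is a bivector of rank greater than $2n$. But the contraction of an element of $W_0\wedge\Lambda^2W$ with $\varphi$ lies in $W_0\wedge W$ and has rank at most $2n$. This proves the claim.

Consequently $e\notin[\hat Q,\hat Q]$. Choose a hyperplane of $\hat Q$ that contains $[\hat Q,\hat Q]$ and does not contain $e$. It is a subalgebra of $M\times H$, and it maps isomorphically onto $Q$. Hence $Q$ is special.
\end{dem}

\section{Consequences}

\subsection{Axioms and algorithms}

The special Malcev algebras over $F$ are closed under subalgebras, direct products and ultraproducts. So they form a quasivariety.

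\begin{coro}
The class of special Malcev algebras is not closed under homomorphic images. It has no basis of quasi-identities in finitely many variables. It cannot be singled out among Malcev algebras by finitely many first-order sentences.
\end{coro}
\begin{dem}
The first assertion is contained in Theorem \ref{th_main}(b). A quasi-identity in $n$ variables that holds in all special algebras holds in $M_n$, which proves the second. If finitely many sentences sufficed, then by compactness finitely many quasi-identities would suffice.
\end{dem}

Nevertheless, an individual algebra can be tested.

\begin{coro}
Over a computable field of characteristic $\neq 2,3$ there is an algorithm that decides, from the structure constants, whether a finite-dimensional Malcev algebra $M$ is special.
\end{coro}
\begin{dem}
Run two searches in parallel. The first enumerates the consequences of the defining relations of $\algA(M)$ and looks for a nonzero element of $M$ among them. The second enumerates the finite-dimensional alternative algebras $A$ together with the linear maps $M\to A$, and looks for an embedding in $A^-$. By Theorem \ref{th_main}(a), exactly one search succeeds.
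\end{dem}

\subsection{Analytic Moufang loops}

Passing to the tangent algebra is an equivalence between local analytic Moufang loops and finite-dimensional real Malcev algebras \cite{Mal, Ku}. Call such a loop {\em linear} if it is locally isomorphic to an analytic subloop of the invertible elements of a finite-dimensional real alternative algebra. Theorem \ref{th_main} takes the following form in Malcev's original setting.

\begin{coro}
A local analytic Moufang loop is linear if and only if its tangent algebra is special. For every $n$ there is a nonlinear loop of this kind in which any $n$ one-parameter subgroups lie in a linear local subloop.
\end{coro}

\section{Open questions}

{\bf 1.} Theorem \ref{th_main}(b) shows that infinitely many quasi-identities are needed to define speciality. We do not know an explicit basis. Do finitely many natural series, built from \eqref{key} as in Lemma \ref{l_adm}, suffice?

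\medskip

{\bf 2.} The example of Section 6 has $14$ generators and nilpotency class $7$. What are the least number of generators and the least class of a non-special nilpotent Malcev algebra?

\medskip

{\bf 3.} Our proof of Theorem \ref{th_main}(a) gives no explicit bound for the dimension of the envelope. It would be useful to have one in terms of $\dim M$.

\end{document}
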